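\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\ten}{\otimes}
\newcommand{\vten}{\mathbin{\bar\otimes}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tM}{\widetilde M}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\supp}{supp}

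\begin{document}

\title[Relative strong solidity of generalized $q$-gaussians]{A short proof of relative strong solidity for generalized $q$-gaussian von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Junge and Udrea that $\Gamma_q(B,S\ten H)$ is strongly solid relative to $B$ when its Wick spaces grow at most exponentially over $B$. The proof applies to every graded subalgebra of an ultrapower of $\Gamma_q(K)\vten D$ with such growth.
\end{abstract}

\maketitle

\section{Background and statement of results}

\subsection{Normalizers and relative strong solidity}
For an inclusion $\A\subset M$ of tracial von Neumann algebras, let $\N_M(\A)$ be the group of unitaries $u\in M$ with $u\A u^*=\A$. Voiculescu \cite{Vo} showed that the free group factors have no Cartan subalgebra. Ozawa and Popa \cite{OP} proved that they are \emph{strongly solid}: $\N_M(\A)''$ is amenable for every diffuse amenable $\A$. Popa and Vaes \cite{PV1,PV2} then proved a relative form of this property for all trace preserving crossed products $M=B\rtimes\Gamma$ by free or hyperbolic groups. One calls $M$ \emph{strongly solid relative to $B$} if, whenever $\A\subset M$ is amenable relative to $B$, either $\A\prec_MB$ or $\N_M(\A)''$ is amenable relative to $B$.

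\subsection{The $q$-gaussian algebras}
Fix $-1<q<1$. The algebras $\Gamma_q(H)$ of Bo\.zejko and Speicher \cite{BS,BKS} deform the free group factors. Avsec \cite{Av} proved that they have the complete metric approximation property, and that they are strongly solid for $\dim H<\infty$. Wasilewski \cite{Wa} simplified the first proof. Ding and Peterson \cite{DP} removed the restriction on $H$ from the second result, and Isono \cite{Is} extended it to all $q$-Araki--Woods factors. These results concern the case $B=\mathbb C$. For relative solidity of operator-valued free Araki--Woods algebras, which concerns commutants rather than normalizers, see \cite{KW}.

\subsection{Algebras with coefficients}
Junge and Udrea \cite{JU} associate an algebra $\Gamma_q(B,S\ten H)\supset B$ and right $B$-modules $D_k(S)$ to a sequence of symmetric independent copies $(\pi_j,B,A,D)$ and a set $1\in S=S^*\subset A$. The definitions are recalled in Section 3. Their main result is the following.

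\begin{main}[{\cite[Theorem A]{JU}}]\label{A}
Let $M=\Gamma_q(B,S\ten H)$ with $\dim H<\infty$, and suppose that $\dim_BD_k(S)\le Cd^k$ for some $C,d>0$ and all $k\ge1$. Let $\A\subset M$ be a von Neumann subalgebra that is amenable relative to $B$ inside $M$. Then at least one of the following holds:
\begin{enumerate}
\item $\A\prec_MB$;
\item $P=\N_M(\A)''$ is amenable relative to $B$ inside $M$.
\end{enumerate}
\end{main}

Here $\dim_B$ is the Murray--von Neumann dimension for the given trace, which is at most the number of generators. We do not need $\A$ to be diffuse. We deduce Theorem \ref{A} from a statement that makes no reference to symmetric copies. The word ``graded'' is explained in Definition \ref{graded}.

\begin{main}\label{B}
Let $B\subset D$ be tracial von Neumann algebras, $K$ a real Hilbert space and $M\subset(\Gamma_q(K)\vten D)^\omega$ a subalgebra graded over $B$. If $\dim_BL^2_k(M)\le Cd^k$ for some $C,d>0$ and all $k$, then $M$ is strongly solid relative to $B$.
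\end{main}

\subsection{Comments on the proof and organization of the paper}
We know of no proof of Theorem \ref{A} other than the one in \cite{JU}. We use the definitions of that paper and none of its results. We keep its general strategy, which comes from \cite{OP,PV1}: one takes almost invariant states on an algebra generated by $M$ and $M^{\op}$, and deforms their square roots. The deformation bimodules are those of \cite{Av,JU}; Avsec credits the idea to Peterson. The expansions of coefficients along a $B$-basis also follow \cite{JU}. The proof becomes shorter in three places.

\begin{enumerate}
\item We use the states $\varphi_r(x\ten y^{\op})=\tau(T_r(x)E_\A(y))$ given by the Ornstein--Uhlenbeck semigroup itself. Their positivity and almost invariance are immediate. The one thing to prove is that \emph{the support of $\varphi_r$ lies under that of $\varphi_0$}. This follows from Haagerup's summation argument \cite{Ha79} and the exactness of the maximal tensor product. It replaces the multiplier estimates on quotient C$^*$-algebras, the faithful expectation and the explicit standard form of \cite[Section 5]{JU}.
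\item The structure of the deformation bimodules follows from \emph{the angle between two subspaces of the scalar Fock space}, which we estimate by counting inversions. Angles are unchanged by amplification and by ultrapowers. This replaces the configurations, the auxiliary $Q$-gaussians and the polynomial interpolation of \cite[Section 6]{JU}.
\item If $\A\not\prec_MB$, the deformed vectors lie asymptotically \emph{entirely} in the deformation bimodule, in the spirit of the states at infinity of \cite{PV2,BC}. So we need neither the transversality inequality nor the two cases of \cite[Section 7]{JU}, whose proofs are completed there by reference to \cite{PV1}.
\end{enumerate}

Section 2 states the standard facts we use and proves two lemmas. Section 3 shows that $\Gamma_q(B,S\ten H)$ is graded, and sets up the deformation. Sections 4, 5 and 6 carry out (1), (2) and (3).

\section{Preliminaries}

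Subalgebras are unital, and $E_Q$ is the trace preserving conditional expectation onto $Q$. Inner products are linear in the first variable, and $[n]=\{1,\dots,n\}$.

\subsection{Intertwining and relative amenability}
Let $\A,B\subset(M,\tau)$. The basic construction $\lan M,e_B\ran$ is the commutant of the right action of $B$ on $L^2(M)$. Its trace satisfies $\Tr(e_BTe_B)=\lan T1,1\ran$. We use two criteria.
\begin{itemize}
\item If $\A'\cap\lan M,e_B\ran$ contains a non-zero projection of finite trace, then $\A\prec_MB$ \cite[Theorem 2.1]{Po}.
\item By definition, $\A$ is amenable relative to $B$ if $\tau$ extends to an $\A$-central state on $\lan M,e_B\ran$. Equivalently, $E_\A$ extends to a conditional expectation $\lan M,e_B\ran\to\A$ \cite[Theorem 2.1]{OP}.
\end{itemize}

\begin{lemma}\label{escape}
Suppose that $\A\not\prec_MB$. Let $(\Omega_i)$ be a net of normal states on $\lan M,e_B\ran$ with $\Omega_i|_M=\tau$ and $\|\Omega_i\circ\Ad a-\Omega_i\|\to0$ for all $a\in\mathcal U(\A)$. Then $\Omega_i(f)\to0$ for every projection $f$ of finite trace.
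\end{lemma}

\begin{proof}
Write $\Omega_i=\Tr(h_i\,\cdot\,)$. If $h$ is a bounded spectral truncation of $h_i$ and $x\in M$, then
\[\lan hx,x\ran=\Tr(hxe_Bx^*)\le\Omega_i(xe_Bx^*)\le\Omega_i(xx^*)=\|x\|_2^2.\]
So $0\le h_i\le1$. Hence $\|h_i\|_{2,\Tr}\le1$ and $\|ah_ia^*-h_i\|_{2,\Tr}\to0$. Every weak cluster point of $(h_i)$ in $L^2(\lan M,e_B\ran)$ is positive and $\A$-central, so it vanishes by Popa's criterion. Thus $\Tr(h_if)\to0$.
\end{proof}

\subsection{Bases and induced representations}
A closed right $B$-submodule $L\subset L^2(M)$ has a \emph{basis} $(v_i)\subset L$; see \cite[Chapter 8]{AP}. This means that $E_B(v_i^*v_j)=0$ for $i\ne j$, each $E_B(v_i^*v_i)$ is a projection, and the orthogonal projection $e_L$ onto $L$ is given by $e_Lx=\sum_iv_iE_B(v_i^*x)$. Here $E_B(v_i^*x)\in B$ for $x\in M$. We have
\[\dim_BL=\Tr(e_L)=\sum_i\|v_i\|_2^2.\]
Let $\G$ be a left $B$-module and $\eta,\eta_i\in\G$ with $\sum_i\|\eta_i\|^2<\infty$. In $L^2(M)\ten_B\G$ we have, for $x\in M$,
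\begin{equation}\label{basis}
\Big\|\sum_iv_i\ten\eta_i\Big\|^2\le\sum_i\|\eta_i\|^2,\qquad
\Big\lan x\ten\eta,\sum_iv_i\ten\eta_i\Big\ran=\sum_i\lan E_B(v_i^*x)\eta,\eta_i\ran.
\end{equation}

Next let $Q\subset M$. Suppose that $M$ acts normally on a Hilbert space, and that $\cL_0$ is a closed $Q$-invariant subspace with
\begin{equation}\label{induce}
\lan x\zeta,\zeta'\ran=\lan E_Q(x)\zeta,\zeta'\ran\qquad(x\in M,\ \zeta,\zeta'\in\cL_0).
\end{equation}
Then $x\ten\zeta\mapsto x\zeta$ identifies $L^2(M)\ten_Q\cL_0$ with the closed span $[M\cL_0]$. So $T\mapsto T\ten1$ defines a normal \emph{induced representation} of $\lan M,e_Q\ran$ on $[M\cL_0]$. It extends the action of $M$ and sends $e_Q$ to the projection onto $\cL_0$. In particular, it commutes with every unitary that commutes with $M$ and maps $\cL_0$ onto itself.

\subsection{Standard forms}\label{standard}
Let $\N$ be any von Neumann algebra. Each normal state $\varphi$ is implemented by a unique vector $\varphi^{1/2}$ in the positive cone of $L^2(\N)$. The following facts are standard; see \cite{Ha75} and \cite[Chapter IX]{Ta}.
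\begin{enumerate}
\item[(S1)] $\|\varphi^{1/2}-\psi^{1/2}\|^2\le\|\varphi-\psi\|$.
\item[(S2)] Each automorphism $\beta$ is implemented by a unitary that sends $\varphi^{1/2}$ to $(\varphi\circ\beta^{-1})^{1/2}$. For $\beta=\Ad w$ this unitary is $\zeta\mapsto w\zeta w^*$.
\item[(S3)] $[\N\varphi^{1/2}]=L^2(\N)\supp\varphi$. So $\psi^{1/2}\in[\N\varphi^{1/2}]$ whenever $\supp\psi\le\supp\varphi$.
\item[(S4)] Let $\mathcal E:\N\to\N_0$ be a normal conditional expectation. The closed span of $\{\varphi^{1/2}:\varphi=\varphi\circ\mathcal E\}$ is an $\N_0$--$\N_0$ sub-bimodule, and $\lan X\zeta,\zeta'\ran=\lan\mathcal E(X)\zeta,\zeta'\ran$ for $X\in\N$ and $\zeta,\zeta'$ in this span.
\end{enumerate}
For faithful $\mathcal E$, (S4) describes the usual inclusion $L^2(\N_0)\subset L^2(\N)$. In general the support $s$ of $\mathcal E$ commutes with $\N_0$, and one applies the faithful case to $\N_0s\subset s\N s$, using $L^2(s\N s)=sL^2(\N)s$.

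\subsection{The $q$-Fock space}
For a real Hilbert space $K$, let $\F=\F_q(K)=\bigoplus_{n\ge0}\F_n$. Here $\F_n$ is $K_{\mathbb C}^{\ten n}$ with the inner product
\[\lan u,v\ran_q=\sum_{\gamma\in\mathfrak S_n}q^{\inv\gamma}\lan\gamma u,v\ran_0,\]
where $\gamma$ permutes the letters of a tensor and $\lan\cdot,\cdot\ran_0$ is the usual inner product. Let $P_n$ be the projection onto $\F_n$, and put $\ell(\xi)\eta=\xi\ten\eta$. The algebra $\Gamma_q(K)$ is generated by the operators $s(f)=\ell(f)+\ell(f)^*$, $f\in K$, and $L^2(\Gamma_q(K))=\F$. The adjoint operation of $\Gamma_q(K)$ reverses tensors of real vectors. We use the following facts. The constants $C_q,\delta_q>0$ depend only on $q$.
\begin{enumerate}
\item[(F1)] A contraction $c$ of real Hilbert spaces induces a normal trace preserving ucp map $\Gamma_q(c)$, acting on $\F_n$ as $c^{\ten n}$. It is a homomorphism if $c$ is isometric \cite[Theorem 2.11]{BKS}.
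\item[(F2)] Each elementary tensor of length $k$ is the vector of an element of $\Gamma_q(K)$, its \emph{Wick word}. This element is a linear combination of operators $\ell(\xi)\ell(\eta)^*$ with $\xi\in\F_a$, $\eta\in\F_b$ and $a+b=k$ \cite[Proposition 2.7]{BKS}. Wick words span a weakly dense $*$-subalgebra.
\item[(F3)] Concatenation $\F_a\ten\F_b\to\F_{a+b}$ has norm at most $C_q^{1/2}$. Its adjoint sends $f_1\ten\dots\ten f_{a+b}$ to $\sum_{|I|=a}q^{\inv(I,I^c)}f_I\ten f_{I^c}$. Here $I\subset[a+b]$, $f_I$ is the subword indexed by $I$, and $(I,I^c)$ is the permutation that lists $I$ and then $I^c$, each increasingly. See \cite{Bo99} or \cite[Section 2.2]{Wa}.
\item[(F4)] $\delta_q^n\|u\|_0^2\le\|u\|_q^2\le n!\,\|u\|_0^2$ for $u\in\F_n$. The lower bound is due to Bo\.zejko \cite[Theorem 6]{Bo98}.
\end{enumerate}

The next lemma is a form of Avsec's polynomial bound \cite{Av}. We include a proof, which rests on the cancellation used by Wasilewski in \cite[Section 4]{Wa}.

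\begin{lemma}\label{proj}
For each $k$ there are normal completely positive maps $\Psi_0,\dots,\Psi_3$ on $B(\F)$, of norm at most $C_q^2(k+1)^2$, such that $\Pi_k=\sum_ji^j\Psi_j$ fixes the Wick words of length $k$ and kills those of other lengths.
\end{lemma}

\begin{proof}
Define $c_a,g_a:\F\ten\F\to\F$ as follows: $c_a$ is concatenation followed by $P_a$, and $g_a$ is $P_a\ten1$ followed by concatenation. Put $c_a=0$ for $a<0$. By (F3), $\|c_a\|^2\le(a+1)C_q$ and $\|g_a\|^2\le C_q$. Let $\Sigma$ be the contraction that acts on $\F_n$ as $(-1)^nq^{n(n-1)/2}$ times the reversal of tensors. We claim that
\begin{equation}\label{antipode}
c_a(1\ten\Sigma)c_b^*=\delta_{a,0}\,\delta_{b,0}\,P_0.
\end{equation}
Only the case $a=b=n\ge1$ needs proof. By (F3), the left side acts on $\F_n$ as a sum over $I\subset[n]$. The term for $I$ is $(-1)^{|I^c|}q^{\inv\gamma}$ times the rearrangement $\gamma$ that lists $I$ increasingly and then $I^c$ decreasingly. Moving $n$ from $I$ to $I^c$ leaves $\gamma$ unchanged and reverses the sign. So the terms cancel in pairs.

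Now put
\[\Pi_k(X)=\sum_{a+b=k}g_a\big(c_a(X\ten\Sigma)c_b^*\ten1\big)g_b^*.\]
Let $X=\ell(\xi)\ell(\eta)^*$ with $\xi\in\F_{a'}$ and $\eta\in\F_{b'}$. We have $c_a(\ell(\xi)\ten1)=\ell(\xi)c_{a-a'}$. So by \eqref{antipode}, $c_a(X\ten\Sigma)c_b^*$ is the rank one operator $\lan\,\cdot\,,\eta\ran\xi$ if $(a,b)=(a',b')$, and is zero otherwise. Hence $\Pi_k(X)=\delta_{k,a'+b'}X$, and (F2) gives the action on Wick words.

Finally, $\Pi_k(X)=V^*(X\ten1)W$ with $\|V\|^2,\|W\|^2\le C_q^2(k+1)^2$. Take $\Psi_j(X)=\frac14(W+i^jV)^*(X\ten1)(W+i^jV)$.
\end{proof}

\section{Graded subalgebras and the generalized $q$-gaussians}

\subsection{Gradings}
Let $B\subset D$ be tracial, $R=\Gamma_q(K)\vten D$, and $\omega$ a free ultrafilter on $\mathbb N$. We view $B$ inside the tracial ultrapower $R^\omega$ as constant sequences. The space $L^2(R^\omega)$ lies in the Hilbert space ultrapower $\fH$ of $\F\ten L^2(D)$. Operators on $\F$, in particular the $P_k$, act on $\fH$ coordinatewise. Vectors in $P_k\fH$ are said to have \emph{degree} $k$. We write $\Gamma(c)=(\Gamma_q(c)\ten\id)^\omega$.

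By Lemma \ref{proj} and normality, $\Pi_k\ten\id$ maps $R$ into itself and acts there as $P_k$. So for $x=(x_n)\in R^\omega$, the vector $P_kx$ lies in $R^\omega$ and is represented by $((\Pi_k\ten\id)(x_n))_n$. Together with (F2), this gives the following rule in $R^\omega$:
\begin{equation}\label{band}
\text{if $x,y$ have degrees $k,j$, then $P_n(xy)=0$ unless $|k-j|\le n\le k+j$.}
\end{equation}

\begin{defi}\label{graded}
Let $B\subset M\subset R^\omega$ be a von Neumann subalgebra, and put $L^2_k(M)=L^2(M)\cap P_k\fH$. We call $M$ \emph{graded over $B$} if $L^2(M)=\bigoplus_kL^2_k(M)$ and $L^2_0(M)=L^2(B)$.
\end{defi}

In that case each $L^2_k(M)$ is a self-adjoint $B$--$B$ bimodule. Since $R^\omega\cap L^2(M)=M$, we have $P_k(M)\subset M$. For the same reason the ucp maps $T_r=\Gamma(r1_K)=\sum_kr^kP_k$, $0\le r\le1$, preserve $M$. On $M$ we have $T_0=E_B$.

\subsection{The algebras of Junge and Udrea}
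Let $A,D$ be tracial algebras containing $B$, and let $\pi_j:A\to D$, $j\in\mathbb N$, be trace preserving embeddings that are the identity on $B$. Put $A_I=B\vee\bigvee_{j\in I}\pi_j(A)$ and $E_I=E_{A_I}$. Of the axioms for symmetric independent copies \cite[Definition 3.2]{JU} we need only the following:
\begin{enumerate}
\item[(a)] $D=A_{\mathbb N}$, and the moments $E_B(\pi_{j_1}(a_1)\cdots\pi_{j_m}(a_m))$ are invariant under finite permutations of $\mathbb N$;
\item[(b)] $E_IE_J=E_{I\cap J}$ for finite sets $I,J$.
\end{enumerate}
By (a), each finite permutation $\gamma$ gives a trace preserving automorphism $\beta_\gamma$ of $D$ with $\beta_\gamma\pi_j=\pi_{\gamma(j)}$. Let $F\in L^2(A_{[k]})$ and $l\in\mathbb N^k$. If $l$ has distinct entries, put $F^l=\beta_\gamma(F)$ for any $\gamma$ with $\gamma(t)=l_t$ for $t\le k$. Otherwise put $F^l=0$.

Let $1\in S=S^*\subset A$, and let $H'\supset H$ be infinite dimensional. Let $M^0\subset(\Gamma_q(\ell^2\ten H')\vten D)^\omega$ be the von Neumann algebra generated by $B$ and the elements
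\[s(x,h)=\Big(n^{-1/2}\sum_{j=1}^ns(e_j\ten h)\ten\pi_j(x)\Big)_n,\qquad x\in BSB,\ h\in H'.\]
The elements of $B$ and the products $s(x_1,h_1)\cdots s(x_m,h_m)$ will be called \emph{words}. They span a weakly dense $*$-subalgebra of $M^0$. Take $K=\ell^2\ten H$, and let $E=\Gamma(1\ten p_H)$ be the expectation onto $R^\omega$, where $p_H$ is the projection onto $H$. By definition,
\[\Gamma_q(B,S\ten H)=E(M^0).\]
In \cite[Definition 3.4]{JU} the $n$-th coordinate is also projected onto $\ell^2_n\ten H$. This has no effect on words, and hence none on $M^0$.

Consider a partition $\sigma$ of $[m]$ into $k$ singletons and $p$ pairs. Let $\phi_\sigma:[m]\to[k+p]$ number the singletons $1,\dots,k$ from left to right, and the pairs $k+1,\dots,k+p$. The module $D_k(S)\subset L^2(A_{[k]})$ is the closed span of the elements
\[F_\sigma=E_{[k]}\big(\pi_{\phi_\sigma(1)}(x_1)\cdots\pi_{\phi_\sigma(m)}(x_m)\big),\qquad x_i\in BSB,\]
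over all $m$ and all such $\sigma$. The next result contains what we need of the Wick calculus of \cite[Section 3]{JU}. The weakly null vectors in Step 1 and the formula in Step 2 are taken from there, with shorter proofs.

\begin{prop}\label{wick}
$M=\Gamma_q(B,S\ten H)$ is a von Neumann subalgebra of $R^\omega$ graded over $B$. If $\dim H<\infty$, then $\dim_BL^2_k(M)\le(\dim H)^k\dim_BD_k(S)$ for $k\ge1$.
\end{prop}

\begin{proof}
Fix a word $w=s(x_1,h_1)\cdots s(x_m,h_m)$.

{\bf Step 1: the grading.} Let $L$ be the span of the $h_i$, and let $c=rp_H|_L$ with $0\le r\le1$. Choose isometries $v_1,v_2,\ldots:L\to H'\ominus H$ with mutually orthogonal ranges. Then $o_j=c+v_j(1-c^*c)^{1/2}$ is an isometry, so
\[\Gamma(1\ten o_j)w=s(x_1,o_jh_1)\cdots s(x_m,o_jh_m)\in M^0.\]
The difference $\Gamma(1\ten o_j)w-\Gamma(1\ten c)w$ involves only tensors with letters in $\ell^2\ten H$ or $\ell^2\ten v_jL$, and with at least one letter of the second kind. These differences are therefore bounded and mutually orthogonal. Averaging over $j$ gives
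\[\sum_{k\le m}r^kP_kE(w)=\Gamma(1\ten c)w\in M^0.\]
Taking $r=1$ shows that $E(M^0)\subset M^0$, so $M=M^0\cap R^\omega$ is a von Neumann algebra. Varying $r$ shows that $P_kE(w)\in M$. Hence $L^2(M)=\bigoplus_kL_k^2(M)$, and $L^2_k(M)$ is the closed span of the vectors $P_kE(w)$.

{\bf Step 2: the dimensions.} The operator $\ell(f)^*$ deletes the letter in position $t$ with weight $q^{t-1}$ times its inner product with $f$. By induction, the vector $P_k(s(f_1)\cdots s(f_m))$ is a sum over the partitions $\sigma$ of $[m]$ into $k$ singletons $i_1<\dots<i_k$ and $p$ pairs. The term for $\sigma$ is $\prod_{\{a,b\}\in\sigma}\lan f_a,f_b\ran\,f_{i_1}\ten\dots\ten f_{i_k}$ times a power of $q$ that depends only on $\sigma$. Consequently $P_kE(w)$ is a linear combination of vectors $\zeta=(\zeta_n)$, one for each $\sigma$, where
\[\zeta_n=n^{-k/2}\sum_{l\in[n]^k}(e_{l_1}\ten g_1)\ten\dots\ten(e_{l_k}\ten g_k)\ten\Big(n^{-p}\sum_{j\in[n]^p}y(l,j)\Big).\]
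Here $g_t=p_Hh_{i_t}$, and $y(l,j)$ is the product $\pi_{\phi_\sigma(1)}(x_1)\cdots\pi_{\phi_\sigma(m)}(x_m)$ with the labels $1,\dots,k+p$ replaced by $l_1,\dots,l_k,j_1,\dots,j_p$.

The elements $z(l,j)=y(l,j)-F_\sigma^{\,l}$ are uniformly bounded. Suppose that $(l,j,j')$ has distinct entries. Then $E_{l\cup j'}z(l,j)=E_lz(l,j)=0$ by (a) and (b), so $z(l,j)\perp z(l,j')$. The remaining triples form a proportion $O(1/n)$ of $[n]^{k+2p}$. Hence
\[n^{-k}\sum_l\Big\|n^{-p}\sum_jz(l,j)\Big\|_2^2=O(1/n).\]
By the upper bound in (F4), $\zeta=W_k(g_1\ten\dots\ten g_k\ten F_\sigma)$, where
\[W_k(g_1\ten\dots\ten g_k\ten F)=\Big(n^{-k/2}\sum_{l\in[n]^k}(e_{l_1}\ten g_1)\ten\dots\ten(e_{l_k}\ten g_k)\ten F^l\Big)_n.\]
For $k=0$ this gives $\zeta=F_\sigma\in B$, so $L^2_0(M)=L^2(B)$. For $k\ge1$, the same bound shows that $W_k:H_{\mathbb C}^{\ten k}\ten D_k(S)\to\fH$ is a bounded right $B$-module map. Composing it with the projection onto $L^2_k(M)$ gives a module map with dense range, which proves the estimate.
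\end{proof}

\subsection{The deformation}
From now on $M\subset R^\omega$ is any subalgebra graded over $B$. Identify $K$ with $K\oplus0\subset K\oplus K$. By \eqref{band}, the finite sums of homogeneous elements of $(\Gamma_q(K\oplus K)\vten D)^\omega$ form a $*$-algebra $\tM_0$. Let $\tM$ be its weak closure; it contains $M$.

The rotation of $K\oplus K$ by the angle $t$ induces an automorphism $\alpha_t$ of $\tM$ that fixes $B$ pointwise. Let $U_t\in\lan\tM,e_B\ran$ be the corresponding unitary on $L^2(\tM)$. By (F1), $E_M\alpha_t|_M=T_{\cos t}$ for $|t|\le\pi/2$.

Call the letters in $0\oplus K$ \emph{new}. For $0\le z\le1$ we have $\Gamma(1\oplus z)=\sum_jz^jQ_j$, where $Q_j$ projects onto the tensors with exactly $j$ new letters. These ucp maps are $M$-bimodular and preserve $\tM_0$. On each element of $\tM_0$ the sum is finite, so each $Q_j$ is also $M$-bimodular and preserves $\tM_0$. Put
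\[f_m=\sum_{j\ge m}Q_j\in\lan\tM,e_M\ran,\qquad\cH_m=f_mL^2(\tM).\]
Then $\cH_m$ is an $M$--$M$ bimodule in which $\cH_m\cap\tM_0$ is dense. Since $1-f_m\le2^m\Gamma(1\oplus\frac12)$ on $L^2(\tM)$, (F1) gives the following inequality on $L^2(M)$:
\begin{equation}\label{leak}
e_MU_t^*(1-f_m)U_te_M\le2^m\,T_{s},\qquad s=1-\tfrac12\sin^2t.
\end{equation}

\section{Relative amenability produces absolutely continuous states}

Let $\mathcal C=\tM\ten_{\max}M^{\op}$. Let $\N$ be the von Neumann algebra generated by $\mathcal C$ in the direct sum of the GNS representations of all its separately normal states. The algebras $\tM$ and $M^{\op}$ embed normally in $\N$, and every coefficient of an $\tM$--$M$ bimodule is a normal functional on $\N$. By Kaplansky's theorem, $\N_*\subset\mathcal C^*$ isometrically. If $\Psi$ is a normal ucp map on $\tM$, then composition with $\Psi\ten\id$ preserves $\N_*$. So $\Psi\ten\id$ extends to a normal ucp map on $\N$.

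For $\A\subset M$ and $0\le r<1$, define a normal state on $\N$ by
\[\varphi_r(x\ten y^{\op})=\tau\big(T_r(E_Mx)\,E_\A(y)\big),\qquad x\in\tM,\ y\in M.\]
In particular, $\varphi_0(x\ten y^{\op})=\tau(E_B(x)E_\A(y))$.

\begin{theorem}\label{support}
Suppose that $\dim_BL^2_k(M)<\infty$ for all $k$ and that $\A$ is amenable relative to $B$. Then $\supp\varphi_r\le\supp\varphi_0$ for all $0\le r<1$.
\end{theorem}

\begin{proof}
Put $\mu_k(x\ten y^{\op})=\tau(P_k(E_Mx)E_\A(y))$ and $e=1-\supp\varphi_0$.

{\bf Step 1: $\mu_k\in\N_*$ and $\mu_k(e)=0$.} Let $(v_i)$ be a basis of $L^2_k(M)$ over $B$. In the $\tM$--$M$ bimodule $L^2(\tM)\ten_B(L^2(M)\ten_\A L^2(M))$, consider the vectors
\[\eta=1\ten1\ten1,\qquad\eta'=\sum_iv_i\ten v_i^*\ten1.\]
By \eqref{basis}, $\|\eta'\|^2\le\dim_BL^2_k(M)$ and
\[\lan x\eta y,\eta'\ran=\sum_i\tau\big(v_iE_B(v_i^*x)E_\A(y)\big)=\mu_k(x\ten y^{\op}).\]
Also $\lan x\eta y,\eta\ran=\varphi_0(x\ten y^{\op})$. So $\mu_k$ is normal, and $|\mu_k(X)|\le\|\eta'\|\,\varphi_0(X^*X)^{1/2}$ for all $X\in\N$. Take $X=e$.

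{\bf Step 2: $\|\mu_k\|\le4C_q^2(k+1)^2$.} Since $E_M\ten\id$ is contractive, it suffices to bound $\mu_k$ on $M\ten_{\max}M^{\op}$. Let $\widehat M\subset\ell^\infty(R)$ be the C$^*$-algebra of bounded sequences that represent elements of $M$, and let $J$ be the kernel of $\widehat M\to M$.

The algebra $\ell^\infty(B(\F)\vten D)$ acts on $\fH$ and commutes with the right action of $B$. Compression to $L^2(M)$ therefore gives a ucp map
\[\kappa:\ell^\infty(B(\F)\vten D)\to\lan M,e_B\ran,\]
which restricts to the quotient map on $\widehat M$. Let $\Phi:\lan M,e_B\ran\to\A$ be a conditional expectation extending $E_\A$. With $\Psi_j$ as in Lemma \ref{proj}, define completely positive maps
\[\Lambda_j:\widehat M\to\A,\qquad\Lambda_j\big((x_n)_n\big)=\Phi\circ\kappa\big(((\Psi_j\ten\id)(x_n))_n\big).\]
The functional $\hat x\ten y^{\op}\mapsto\tau(\Lambda_j(\hat x)y)$ is positive. Its norm on $\widehat M\ten_{\max}M^{\op}$ is thus $\tau(\Lambda_j(1))\le C_q^2(k+1)^2$. If $\hat x$ represents $x\in M$, then $\sum_ji^j\Lambda_j(\hat x)=E_\A(P_kx)$. So the pull-back of $\mu_k$ to $\widehat M\ten_{\max}M^{\op}$ has norm at most $4C_q^2(k+1)^2$, and it vanishes on $J\ten M^{\op}$. By exactness of the maximal tensor product \cite[Proposition 3.7.1]{BO},
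\[M\ten_{\max}M^{\op}=(\widehat M\ten_{\max}M^{\op})/(J\ten_{\max}M^{\op}).\]
Hence $\mu_k$ satisfies the same bound.

{\bf Step 3.} By Step 2, $\sum_kr^k\mu_k$ converges in norm in $\N_*$. Its sum is $\varphi_r$, as one sees on elementary tensors. By Step 1, $\varphi_r(e)=0$.
\end{proof}

\section{The deformation bimodules embed into multiples of $L^2(M)\ten_BL^2(\tM)$}

Fix $0<\lambda<1$ with $|q|\le\lambda^2$. Given $m,l\ge1$, put
\[\theta=\frac{\lambda^m}{(1-\lambda)\delta_q}.\]
Consider the elementary tensors in $\F_q(K\oplus K)$ whose letters lie in $K\oplus0$ or in $0\oplus K$, and which have at least $m$ new letters. Let $Y$ be the closed span of those whose new letters all occur among the last $l$ positions. Define $Z$ in the same way with the first $l$ positions.

\begin{lemma}\label{angle}
If $u\in Y$ and $v\in Z$ have degree $n$, then
\[|\lan u,v\ran_q|\le\lambda^{-2ml}\theta^n\|u\|_q\|v\|_q.\]
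\end{lemma}

\begin{proof}
If $\lan\gamma u,v\ran_0\ne0$, then $\gamma$ moves at least $m$ of the last $l$ positions into the first $l$ positions. For each such position $i$ there are at least $i-\gamma(i)>n-2l$ positions $i'<i$ with $\gamma(i')>\gamma(i)$. So $\inv\gamma\ge m(n-2l)$. Therefore
\[|\lan u,v\ran_q|\le\lambda^{m(n-2l)}\sum_{\gamma\in\mathfrak S_n}\lambda^{\inv\gamma}\,\|u\|_0\|v\|_0.\]
The sum equals $\prod_{j=1}^n(1+\lambda+\dots+\lambda^{j-1})\le(1-\lambda)^{-n}$. Now apply the lower bound in (F4).
\end{proof}

\begin{theorem}\label{coarse}
Suppose that $\dim_BL^2_k(M)\le Cd^k$ for all $k$. For $m$ large enough, the $M$--$M$ bimodule $\cH_m$ embeds into a multiple of $\G=L^2(M)\ten_BL^2(\tM)$.
\end{theorem}

\begin{proof}
Choose $m$ so that $\theta<1$ and $\theta^2d<1$. Fix $\xi\in\cH_m\cap\tM_0$, and choose $l$ so that $\xi$ has no component of degree greater than $l$. Let $p$ be the projection of $L^2(\tM)$ onto $[B\xi M]$.

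Let $\mathbf Y$ and $\mathbf Z$ be the Hilbert space ultrapowers of $Y\ten L^2(D)$ and $Z\ten L^2(D)$. Both contain $\xi$. The space $Y$ is invariant under $\ell(f)$ and $\ell(f)^*$ for $f\in K\oplus0$, because these operators preserve the number of new letters and never move one away from the right end. So $M\xi\subset\mathbf Y$. By reversal, $Z$ is invariant under right multiplication by $\Gamma_q(K)$, so $B\xi M\subset\mathbf Z$.

Lemma \ref{angle} says that the projections $e_Y,e_Z$, which commute with $P_n$, satisfy $\|e_Ze_YP_n\|\le\lambda^{-2ml}\theta^n$. Taking the direct sum over $n\ge n_0$ gives the bound $\lambda^{-2ml}\theta^{n_0}$. This bound passes to the amplification by $L^2(D)$ and to the ultrapower. If $x\in M$ has degree $k$, then $x\xi$ has no component of degree less than $k-l$, by \eqref{band}. Hence
\[\|p(x\xi)\|_2\le\lambda^{-2ml}\theta^{k-l}\|\xi\|_\infty\|x\|_2.\]
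By density this holds for all $x\in L^2_k(M)$.

Let $(v_i)$ be a basis of $L^2(M)$ over $B$, formed as a union of bases of the $L^2_k(M)$. The last estimate gives
\[\sum_i\|p(v_i^*\xi)\|_2^2\le\mathrm{const}\cdot\sum_k\theta^{2k}\dim_BL^2_k(M)<\infty.\]
So $\zeta=\sum_iv_i\ten p(v_i^*\xi)$ is a vector of $\G$. For $x,y\in M$, \eqref{basis} yields
\[\lan x\xi y,\xi\ran=\sum_i\lan E_B(v_i^*x)\xi y,v_i^*\xi\ran=\sum_i\lan E_B(v_i^*x)\xi y,p(v_i^*\xi)\ran=\lan x(1\ten\xi)y,\zeta\ran.\]
Thus the positive functional $x\ten y^{\op}\mapsto\lan x\xi y,\xi\ran$ extends to a normal positive functional on the von Neumann algebra generated by the two actions on $\G$. It follows that $[M\xi M]$ embeds into $\G\ten\ell^2$. These sub-bimodules span a dense subspace of $\cH_m$, so $\cH_m$ embeds into a multiple of $\G$.
\end{proof}

\section{The proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{B}]
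Let $\A\subset M$ be amenable relative to $B$, and assume that $\A\not\prec_MB$. Put $P=\N_M(\A)''$ and fix $m$ as in Theorem \ref{coarse}. We construct a $P$-central state on $\lan M,e_B\ran$ that extends $\tau$.

Let $\xi_r=\varphi_r^{1/2}\in L^2(\N)$, and let $V_t$ be the unitary given by (S2) for the automorphism $\alpha_t\ten\id$. For $u\in\mathcal U(M)$, put $w_u=u\ten(u^*)^{\op}\in\N$. We identify $x\in\tM$ with $x\ten1$.

{\bf Step 1: two induced representations.} Let $\cL_0\subset L^2(\N)$ be the subspace given by (S4) for the expectation $E_M\ten\id$. It contains every $\xi_r$ and satisfies \eqref{induce} for $M\subset\tM$. Let $\rho_M$ be the induced representation of $\lan\tM,e_M\ran$ on $\cL=[\tM\cL_0]$.

The subspace $\K_0=[(B\ten M^{\op})\xi_0]\subset\cL_0$ satisfies \eqref{induce} for $B\subset\tM$, because $\varphi_0=\varphi_0\circ(E_B\ten\id)$. Let $\rho_B$ be the induced representation of $\lan\tM,e_B\ran$ on $\K=[\tM\K_0]=[\N\xi_0]$. It commutes with $1\ten M^{\op}$. We have
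\[\rho_B(T)=\rho_M(T)|_\K\quad\text{for }T\in\lan\tM,e_M\ran,\qquad V_t|_\K=\rho_B(U_t).\]
The first identity holds on the generators $\tM$ and $e_M$. The second holds because $V_t\xi_0=\xi_0$, so both sides send $(x\ten y^{\op})\xi_0$ to $(\alpha_t(x)\ten y^{\op})\xi_0$.

By Theorem \ref{support} and (S3), $\xi_r\in\K$. We may therefore define normal states
\begin{align*}
\Omega_r(T)&=\lan\rho_B(T)\xi_r,\xi_r\ran,&&T\in\lan\tM,e_B\ran,\\
\Omega_{r,t}(T)&=\Omega_r(U_t^*TU_t)=\lan\rho_M(T)V_t\xi_r,V_t\xi_r\ran,&&T\in\lan\tM,e_M\ran.
\end{align*}
All of them restrict to $\tau$ on $\tM$.

{\bf Step 2: for fixed $0<t<\pi/2$, $\Omega_{r,t}(f_m)\to1$ as $r\to1$.} Since $\xi_r\in\cL_0$, we have $\Omega_r(e_M)=1$. So $\Omega_r$ is a normal state on $e_M\lan\tM,e_B\ran e_M=\lan M,e_B\ran$ that extends $\tau$. For $a\in\mathcal U(\A)$ we have $\varphi_r(w_a)=\tau(T_r(a)a^*)\to1$, and hence $\|w_a\xi_r-\xi_r\|\to0$. As $1\ten(a^*)^{\op}$ commutes with $\rho_B$, this gives $\|\Omega_r\circ\Ad a-\Omega_r\|\to0$.

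By Lemma \ref{escape}, $\Omega_r(P_k)\to0$ for every $k$, where $P_k$ acts on $L^2(M)$. With $s=1-\frac12\sin^2t<1$, inequality \eqref{leak} now gives
\[\Omega_{r,t}(1-f_m)\le2^m\sum_ks^k\,\Omega_r(P_k)\longrightarrow0.\]

{\bf Step 3: for $u\in\N_M(\A)$, $\|\Omega_{r,t}\circ\Ad u-\Omega_{r,t}\|\to0$ as $(r,t)\to(1,0)$.} The vector $V_t\xi_r$ is the square root of the state $\varphi_{r,t}=\varphi_r\circ(\alpha_{-t}\ten\id)$. On $\mathcal C$ we have $\varphi_{r,t}=\psi\circ(\id\ten E_\A)$, where $\psi$ is the state
\[\psi(x\ten y^{\op})=\tau\big(T_rE_M\alpha_{-t}(x)\,y\big).\]
Note that $\psi(w_u)=\tau(T_{r\cos t}(u)u^*)\to1$. Since $u$ normalizes $\A$, the contraction $\id\ten E_\A$ commutes with $\Ad w_u$. Hence
\[\|\varphi_{r,t}\circ\Ad w_u-\varphi_{r,t}\|\le\|\psi\circ\Ad w_u-\psi\|\le2\big(2-2\operatorname{Re}\psi(w_u)\big)^{1/2}\longrightarrow0.\]
By (S1) and (S2), $\|w_u(V_t\xi_r)w_u^*-V_t\xi_r\|\to0$.

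The unitary $\zeta\mapsto w_u\zeta w_u^*$ is the product of left multiplication by $u$ and the unitary $\zeta\mapsto(1\ten(u^*)^{\op})\zeta w_u^*$. The latter commutes with $\tM$ and, by (S4), maps $\cL_0$ onto itself. It therefore commutes with $\rho_M$, and the claim follows.

{\bf Step 4: conclusion.} By Step 2, we can choose $r_n\to1$ with $\Omega_{r_n,1/n}(f_m)\to1$. Let $\Omega$ be a weak$^*$ cluster point of these states. Then $\Omega|_M=\tau$ and $\Omega(f_m)=1$. By Step 3, $\Omega$ is invariant under $\Ad u$ for all $u\in\N_M(\A)$. For $x\in M$, both $|\Omega(xT)|$ and $|\Omega(Tx)|$ are at most $\|x\|_2\|T\|$. The span of $\N_M(\A)$ is $\|\cdot\|_2$-dense in $P$, so $\Omega$ is $P$-central.

Theorem \ref{coarse} provides an $M$--$M$ bimodular partial isometry $W$ from $L^2(\tM)$ into a multiple of $L^2(M)\ten_BL^2(\tM)$, with $W^*W=f_m$. The map
\[\Theta:\lan M,e_B\ran\to\lan\tM,e_M\ran,\qquad\Theta(T)=W^*(T\ten1)W,\]
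is completely positive and $M$-bimodular, and $\Theta(1)=f_m$. So $\Omega\circ\Theta$ is a $P$-central state on $\lan M,e_B\ran$ that restricts to $\tau$ on $M$. This means that $P$ is amenable relative to $B$ inside $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{wick}, $M$ is graded over $B$ and $\dim_BL^2_k(M)\le\max(C,1)\,(d\dim H)^k$ for all $k$. Theorem \ref{B} applies.
\end{proof}

\end{document}
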